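# Truthful-in-Expectation Mechanisms for Interdependent Values with Submodular Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the sale of a single item to bidders whose values depend on one another's private signals. Good news reported by one bidder may help a rival more than it helps her, so the efficient allocation need not be truthfully implementable. How much welfare can be guaranteed when valuations are submodular over signals (SOS)?

No truthful mechanism has approximation ratio below $2$. The best known ratio is $3$, which is optimal among universally truthful mechanisms. We show that this barrier does not apply to mechanisms that are truthful in expectation: there is a $12/5$-approximation for any number of bidders and arbitrary ordered signal spaces. Its allocation rule compares the bidders in pairs and uses $O(n^2)$ value queries. When the dependencies among the bidders are acyclic, a simpler mechanism attains the optimal ratio of $2$. Whether $2$ is attainable in general remains open.

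## 1 Introduction

A firm bidding for a drilling right does not know what the right is worth. It has its own survey, but it would revise its estimate if it saw those of its competitors. The interdependent values model of Milgrom and Weber [11] describes such markets. Each bidder holds a private signal, and her value is a publicly known function of all the signals.

The seller would like to collect the signals and award the item to the bidder who values it most. However, a bidder may conceal a high signal if revealing it would hand the item to a rival. The classical remedy is a single-crossing assumption, which excludes this situation. Eden, Feldman, Fiat, Goldner and Karlin [4] assume instead that signals have diminishing returns, a condition called *submodularity over signals* (SOS). They showed that a constant fraction of the optimal welfare can then be obtained truthfully, and left the best constant open.

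Two notions of truthfulness must be distinguished. A mechanism is *truthful in expectation* if honest reporting maximizes each bidder's expected utility whenever the others report honestly. It is *universally truthful* if it is a lottery over deterministic mechanisms with this property. Feldman [8] recently proved that the optimal ratio for the second notion is $3$. For the first notion, the known bounds were $2$ and $3$, and it was not known whether the two optimal ratios differ.

**Our Results:** Our main result (Theorem 1) is a truthful-in-expectation $12/5$-approximation for all SOS valuations. Hence the two optimal ratios differ for every $n\ge3$. We do not reach the lower bound of $2$ in general.

Our mechanism offers each bidder the largest share that leaves room for her estimates of the other bidders' shares. Within each pair of bidders the two estimation errors cancel, and this yields feasibility. Two further ingredients yield the ratio. A bidder who appears to lead the field has her score enlarged, so a clear leader receives a large share while near ties are resolved gently. And if one signal accounts for most of the welfare, the comparisons with its owner are gradually replaced by a fixed reservation.

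Our second mechanism (Theorem 2) assumes that the dependencies among the bidders are acyclic. It is a $2$-approximation, which is optimal under that assumption.

**Related Work:** Roughgarden and Talgam-Cohen [12] characterized truthful allocation rules by monotonicity, and Eden et al. [3] studied welfare approximation without single-crossing. For SOS valuations, [4] proved an upper bound of $4$ and a lower bound of $2$. Amer and Talgam-Cohen [1] matched the lower bound for binary signals. For general signals, Lu, Sun and Zhou [10] obtained $3.315$, and Feldman [8] obtained $3$. Loiseau, Mauras and Xu [9] study the complexity of finding the best mechanism for a given instance. Another line of work lets the valuation functions be private as well [7, 5, 6], and reaches ratio $5$.

We use several ideas from this literature. Evaluating a bidder's rivals with her signal set to zero, together with inequality (1) below, comes from [7, 10]. Solving a separate water-filling problem for each bidder is the idea of the eating mechanism of [6]. The quantities $h_a$ and $D_a$ below appear in Feldman's thresholds [8]. Obtaining feasibility from reciprocal pairwise estimates goes back to the impartial division rule of de Clippel, Moulin and Tideman [2].

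## 2 Preliminaries

There are $n$ bidders and one item. Bidder $a$ has a signal $s_a$ in a totally ordered set with least element $0$. Her value $v_a(s)\ge0$ is a public function of the profile $s$, non-decreasing in every signal. We assume that every $v_a$ is *SOS*: for all $b$, all $s_b\le s_b'$ and all $s_{-b}\le s'_{-b}$,
$$v_a(s'_b,s'_{-b})-v_a(s_b,s'_{-b})\le v_a(s'_b,s_{-b})-v_a(s_b,s_{-b}).$$

Let $s^{-a}$ be the profile $s$ with $s_a$ replaced by $0$. Let $s^{a}$ be $s$ with every signal except $s_a$ replaced by $0$. Every such valuation $v$ satisfies
$$\sum_a\big(v(s)-v(s^{-a})\big)\le v(s),\tag{1}$$
$$v(s)\le v(s^{-a})+v(s^a).\tag{2}$$
For (1), set the signals to zero one at a time. By SOS, the decrease caused by $a$ is at least $v(s)-v(s^{-a})$. Inequality (2) is a single application of SOS.

An allocation rule gives the item to $a$ with probability $x_a(s)$. It is *feasible* if $\sum_a x_a(s)\le1$. It is a *$c$-approximation* if $\sum_a x_a(s)v_a(s)\ge \mathrm{OPT}(s)/c$ at every profile, where $\mathrm{OPT}(s)=\max_a v_a(s)$. It is *monotone* if each $x_a$ is non-decreasing in $s_a$.

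Monotone rules admit payments that make them truthful in expectation and individually rational [12]. We recall the argument. Fix $s_{-a}$, write $x(t)$ and $v(t)$ for $a$'s allocation and value at signal $t$, and put $G(w)=\sup\{x(t):v(t)\le w\}$, with $\sup\emptyset=0$. Charge $x(t)v(t)-\int_0^{v(t)}G$ for report $t$. A truthful bidder has non-negative utility, and her gain from reporting $t'$ instead of $t$ is $\int_{v(t')}^{v(t)}(x(t')-G)\le0$. It therefore suffices to design allocation rules.

We write $(r)_+=\max\{r,0\}$, omit the argument $s$ when it is clear, and define
$$h_a=\max_{b\ne a}v_b(s^{-a}),\qquad D_a=\max_{b\ne a}v_b(s^{a}).$$
Thus $h_a$ is the best rival value without $a$'s signal, and $D_a$ is the best rival value from $a$'s signal alone. Bidder $a$ is a *leader* if $v_a\ge h_a$.

## 3 Counterexamples for Simpler Rules

The efficient rule is not monotone, as the following example from [3, 4] shows. Let $v_1=1+s_1$ and $v_2=Hs_1$, with $s_1\in\{0,1\}$ and $H$ large. A $c$-approximation gives bidder 1 probability at least $1/c$ when $s_1=0$. Truthfulness forces it to do the same when $s_1=1$, where her value is negligible. As $H\to\infty$ we obtain $1-1/c\ge1/c$, so $c\ge2$.

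Giving every leader probability $1/2$ is monotone and obtains half of the optimum. But it is not feasible: if $v_a=\sum_{b\neq a}s_b$ and all signals equal $1$, every bidder is a leader.

One might instead say that $a$ beats $b$ when $v_a(s^{-b})>v_b(s^{-a})$, and select a bidder who beats all the others. This is monotone and feasible, but it may select nobody. An example is $v_1=s_2$, $v_2=s_3$, $v_3=s_1$ with all signals equal to $1$. We will keep the pairwise comparisons, but use their numerical margins.

## 4 A Truthful Mechanism for General SOS Valuations

**Theorem 1.** *For SOS valuations there is a feasible monotone allocation rule that is a $12/5$-approximation. It can be evaluated in polynomial time with $O(n^2)$ value queries.*

Feldman [8, Main Theorem 1] shows that for each $n\ge3$, no universally truthful mechanism guarantees a ratio below $3$ for SOS valuations. We therefore obtain a separation.

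**Corollary 1.** *For every $n\ge3$, the optimal ratio for SOS valuations is strictly smaller under truthfulness in expectation than under universal truthfulness.*

### 4.1 The Allocation Algorithm

It is convenient to divide the item into $16/5$ units and to give no bidder more than $4/3$ units. This cap is a probability of $5/12$.

If $\mathrm{OPT}=0$ we allocate nothing. Otherwise, define for each bidder a normalizer, scores and a weight:
$$m_a=\max\{h_a,\tfrac35v_a\},\qquad z_a=\frac{v_a}{m_a},\qquad z_{a|b}=\frac{v_a(s^{-b})}{m_a},\qquad \omega_a=\frac{m_a}{\max\{m_a,\frac25D_a\}}.$$
The scores of $a$ are taken to be $0$ if $m_a=0$. The denominator of $\omega_a$ is positive, because either $v_a=\mathrm{OPT}$ or, by (2), $h_a+D_a\ge\mathrm{OPT}$.

Suppose that $a$ receives $y$ units. She then estimates that $b$ receives $y+z_{b|a}-z_{a|b}$ units. She puts weight $\omega_b$ on this estimate and the remaining weight on the cap. Her estimate of the total given to a set $S\ni a$ is therefore
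$$L_a(S,y)=y+\sum_{b\in S\setminus\{a\}}\Big[\tfrac43(1-\omega_b)+\omega_b\,(y+z_{b|a}-z_{a|b})\Big].\tag{3}$$

> **Algorithm 1: Pairwise Allocation Mechanism**
>
> 1. For each bidder $a$, let $y_a$ be the largest $y\in[0,\frac43]$ such that $L_a(S,y)\le\frac{16}5$ for all $S\ni a$ with $|S|\ge3$. If there is no such $y$, let $y_a=0$.
> 2. Give the item to $a$ with probability $x_a=\frac5{16}y_a$.

To see why the weights are needed, take $v_1=\epsilon$, $v_2=s_1$ and $v_3=0$, with $s_1=1$. If all weights were $1$, bidder 2 would receive probability only $1/3$. With our weights, $\omega_1\to0$ as $\epsilon\to0$, and she receives $5/12$.

For $n\le2$ step 1 has no constraints, and Theorem 1 is immediate. Assume from now on that $n\ge3$.

The rule is unchanged when all values are scaled by a common factor. So when we analyze a single profile we take $\mathrm{OPT}=1$. We let $j$ be a bidder with $v_j=1$, and let $k$ minimize $m_k$ among the bidders other than $j$. We write
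$$\rho=m_k,\qquad \omega=\omega_k,\qquad \delta_a=1-m_a\ge0.$$
Note that $v_a=m_az_a$, that $z_a\le5/3$, and that $z_j=\min\{5/3,1/h_j\}\ge1$.

**Lemma 1.**
1. $\sum_{a\ne j}\delta_a\le1$, and hence $\sum_{a\ne j,k}\delta_a\le\rho$.
2. Every $a\ne k$ has $m_a\ge\frac12$ and $\omega_a=1$.
3. $\omega\ge\min\{1,\frac52\rho\}$ and $\rho\ge\frac{2\omega}{5+2\omega}$.

*Proof.* For $a\ne j$ we have $m_a\ge v_j(s^{-a})$, so part 1 follows from (1). Hence at most one bidder other than $j$ has $m_a<1/2$, and $m_j\ge3/5$. Since every $D_a\le1$, this gives part 2 and the first half of part 3. Finally, (2) gives $D_k\ge1-\rho$, so $\rho\ge\frac25\omega D_k\ge\frac25\omega(1-\rho)$. ∎

All the quantities in (3) come from $O(n^2)$ value queries. Once we fix $|S|$ and whether $k\in S$, the slope of $L_a(S,y)$ in $y$ is fixed, and the most restrictive set is found by sorting the numbers $z_{b|a}-z_{a|b}$. Algorithm 1 therefore runs in polynomial time.

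### 4.2 Monotonicity and Feasibility

**Lemma 2.** *Algorithm 1 is monotone.*

*Proof.* Raise $s_a$, starting from a profile with $\mathrm{OPT}>0$. Since $h_a$ does not change, $z_a=\min\{v_a/h_a,5/3\}$ does not decrease. The difference $z_a-z_{a|b}=(v_a(s)-v_a(s^{-b}))/m_a$ does not increase, by SOS and because $m_a$ does not decrease. Hence $z_{a|b}$ does not decrease. This is also true if $m_a=0$ initially.

For $b\ne a$, the summand in (3) equals
$$\frac43+\frac{v_b(s^{-a})}{\max\{m_b,\frac25D_b\}}-\omega_b\Big(\frac43-y+z_{a|b}\Big).$$
Here $v_b(s^{-a})$ and $D_b$ do not change, while $m_b$ and $\omega_b$ do not decrease. For $y\le4/3$ the last bracket is non-negative and does not decrease. So $L_a(S,y)$ does not increase, and every $y$ allowed in step 1 remains allowed. ∎

**Lemma 3.** *Algorithm 1 is feasible.*

*Proof.* Let $S=\{a:y_a>0\}$. If $|S|\le2$, then $\sum_ay_a\le8/3$. Otherwise put $\Omega=\sum_{a\in S}\omega_a$, which is positive by Lemma 1. Multiply each inequality $L_a(S,y_a)\le16/5$ by $\omega_a$ and sum over $S$. The terms $\omega_a\omega_b(z_{b|a}-z_{a|b})$ cancel in pairs, leaving
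$$\frac{16}5\Omega\ \ge\ \sum_{a\in S}\Big[\omega_ay_a+(\Omega-\omega_a)\big(\omega_ay_a+\tfrac43(1-\omega_a)\big)\Big]\ \ge\ \Omega\sum_{a\in S}y_a .$$
The last step uses $y_a\le4/3$. ∎

### 4.3 The Welfare Guarantee

It remains to show that $W:=\sum_ay_av_a\ge4/3$ when $\mathrm{OPT}=1$. We compare the allocation with a single water-filling of the scores. Define
$$Y=\frac{\omega(7-2\omega)}5,\qquad \eta=\frac{Y}{2+\omega},\qquad U=\frac{16}5-\frac43(1-\omega)-Y=\frac{28-\omega+6\omega^2}{15}.$$
We have $\eta\le1/3$, because with $\sigma=1-\omega$,
$$\frac13-\eta=\frac{4\sigma+6\sigma^2}{15(3-\sigma)}.\tag{4}$$
Let $T\ge0$ be the least number with $\sum_b\omega_b(z_b-T)_+\le U$, and put $u_a=(z_a-T)_+$.

**Lemma 4.**
1. *If $\omega_a=1$, then $y_a\ge\min\{\frac43,\ u_a-\eta(z_a-1)_+\}$.*
2. *If $\rho<\frac12$, then $y_k\ge\min\{z_k-\rho,\ \kappa\}$, where $\kappa=\min\big\{\frac43,\ \frac85-\frac{5\rho}6-\frac{\rho^2}{2(1-\rho)}\big\}$.*

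*Proof.* For part 1, we first show that
$$\sum_{b\ne a}\omega_b(z_a-z_{a|b})\le Y\max\{1,z_a\}.\tag{5}$$
If $\omega=1$, then $Y=1$ and this follows from (1). Otherwise $a\neq k$, and (1) bounds the left side by $\omega z_a+(1-\omega)z_{a|k}$. Now $v_a(s^{-k})\le\rho=\frac25\omega D_k$. Moreover $D_k\le\max\{v_a,h_a\}$, since the maximum defining $D_k$ is attained either by $a$ or by one of her rivals. Hence $z_{a|k}\le\frac25\omega\max\{1,z_a\}$. As $Y=\omega+\frac25\omega(1-\omega)$, this proves (5).

Put $\tau=T+\eta(z_a-1)_+$. Every set $S$ in step 1 has total weight at least $2+\omega$, so
$$\sum_{b\in S}\omega_b(z_b-\tau)\le U-Y(z_a-1)_+.$$
Using $z_{b|a}\le z_b$ and (5), we get
$$L_a(S,z_a-\tau)\le\sum_{b\in S}\omega_b(z_b-\tau)+\tfrac43(1-\omega)+Y\max\{1,z_a\}\le\tfrac{16}5 .$$
Part 1 follows because $L_a$ is increasing in $y$ and $y_a\ge0$.

Part 2 is trivial if $\rho=0$, so let $\rho>0$. Every $b\ne k$ has $z_{b|k}\le\rho/m_b$. We have $1/m_j-1\le2/3$, and Lemma 1 gives $\sum_{b\ne j,k}(1/m_b-1)\le\rho/(1-\rho)$. By (1), $\sum_{b\in S\setminus\{k\}}z_{k|b}\ge(|S|-2)z_k$. Therefore
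$$L_k(S,y)\le(|S|-2)(y+\rho-z_k)+2y+\frac{5\rho}3+\frac{\rho^2}{1-\rho}.$$
This is at most $16/5$ when $y\le\min\{z_k-\rho,\kappa\}$. ∎

We now account for the welfare at a price of $\mu=\min\{T,1\}$ per unit. For $a\ne j$, let $e_a=(v_a-T)_+^2$ if $T\le2/3$, and let $e_a=0$ otherwise. Define the *loss* of $a$ to be
$$\ell_a=\mu\,\omega_au_a+e_a-y_av_a .$$
Either $\mu=0$ or $\sum_b\omega_bu_b=U$. Hence
$$W=\mu U+(y_j-\mu u_j)+\sum_{a\ne j}e_a-\sum_{a\ne j}\ell_a.\tag{6}$$
A bidder can have a positive loss because her score overstates her value. Lemma 1 limits the total overstatement, and leads to the following bound. We defer its proof to Section 4.4.

**Lemma 5.** *With $\nu=\frac43\mu-\frac{13}{18}$,*
$$\sum_{a\ne j}\ell_a\le\begin{cases}
3T^2/8&\text{if }T\le2/3,\ \rho\ge2/5,\\
\omega^2T^2/15+\omega^3/21&\text{if }T\le2/3,\ \rho<2/5,\\
\nu&\text{if }T>2/3,\ \rho\ge1/2,\\
\omega\nu/2+\omega^2/13&\text{if }T>2/3,\ \rho<1/2.
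\end{cases}$$

*Proof of Theorem 1.* If $y_j=4/3$ we are done. Otherwise Lemma 4 gives $y_j\ge u_j-\eta(z_j-1)$. Whether $T\le1$ or $T>1$, it follows that
$$y_j-\mu u_j\ge(z_j-\mu)(1-\mu)-\eta(z_j-1).\tag{7}$$

**Case 1: $T\le2/3$.** Let $J=y_j-Tu_j+\sum_{a\neq j}e_a$. If $h_j\le3/5$, then $z_j=5/3$, and (7) gives
$$J\ge J_1:=\tfrac53-\tfrac23\eta-\tfrac83T+T^2 .$$

If $h_j>3/5$, then $z_j=1/h_j\ge2\sqrt2-2h_j$. Some rival of $j$ has value at least $h_j$, so $\sum_{a\ne j} e_a\ge(h_j-T)_+^2$. Put $p=1-T-\eta\ge0$. The right side of (7) equals $pz_j+\eta-T+T^2$, and $(h_j-T)_+^2\ge2p(h_j-T)-p^2$. Hence $J\ge2\sqrt2\,p-2pT-p^2+\eta-T+T^2$. Expanding, and using $3-2\sqrt2\ge1/6$, gives
$$J\ge J_2:=2\sqrt2-1+\tfrac16\eta-\eta^2-(2\sqrt2+1)T+2T^2 .$$

Suppose $\rho\ge2/5$. Then $\omega=1$, $\eta=1/3$ and $U=11/5$. By (6) and Lemma 5, $W$ is at least one of
$$\tfrac{13}9-\tfrac7{15}T+\tfrac58T^2,\qquad 2\sqrt2-\tfrac{19}{18}-\big(2\sqrt2-\tfrac65\big)T+\tfrac{13}8T^2 .$$
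Both quadratics have minimum greater than $1.35$.

Suppose $\rho<2/5$. Then it suffices to show that
$$TU+J_i-\frac{\omega^2T^2}{15}-\frac{\omega^3}{21}\ge\frac43\qquad(i=1,2).\tag{8}$$
These inequalities hold for all real $T$ and all $\omega\in[0,1]$. We verify them in Appendix A.

**Case 2: $T>2/3$.** The right side of (7) equals $(1-\mu)^2-(z_j-1)(\mu+\eta-1)$. This is at least $(1-\mu)^2-\frac23(\mu-\frac23)$.

If $\rho\ge1/2$, then $U=11/5$, and (6) gives
$$W-\tfrac43\ge\mu^2-\tfrac95\mu+\tfrac56>0 .$$

If $\rho<1/2$, then
$$W-\tfrac43\ge\mu U+(1-\mu)^2-\tfrac23\big(\mu-\tfrac23\big)-\tfrac12\omega\nu-\tfrac1{13}\omega^2-\tfrac43 .$$
On $[2/3,1]$, the derivative of the right side in $\mu$ is at least $U-\frac43-\frac23\omega=(8-11\omega+6\omega^2)/15>0$. Its value at $\mu=2/3$ is
$$\tfrac1{45}-\tfrac{23}{180}\omega+\tfrac{37}{195}\omega^2,$$
which is positive because its discriminant is negative.

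Thus $W\ge4/3$ in all cases, and the expected welfare is at least $\frac5{16}\cdot\frac43=\frac5{12}$. ∎

### 4.4 Bounding the Losses

We prove Lemma 5 through three claims, each concerning one bidder $a\ne j$. Within each claim we drop the subscript $a$, so that $v=mz\le1$ and $\delta=1-m$.

**Claim 1.** *If $T\le2/3$, $m\ge2/5$ and $m\ge\min\{T,1/2\}$, then*
$$\ell\le\max\Big\{\frac{\delta^2T^2}{4m},\ \delta(T-m)\Big\}.$$

*Proof.* The bidder has weight $1$, so Lemma 4(1) applies. If $z\le T$, then $\ell\le0$. If the minimum in that lemma is $4/3$, then $z-T\ge4/3$, so $T\le1/3<v$ and
$$\ell\le T(z-T)+(v-T)^2-\tfrac43v=v\big[T(\tfrac1m-2)+v-\tfrac43\big]\le0 .$$
In the remaining case,
$$\ell\le(z-T)(T-v)+(v-T)_+^2+\tfrac13v(z-1)_+=\delta z(T-v)-(T-v)_+^2+\tfrac13v(z-1)_+ .$$

Suppose $z\le1$. The bound is non-positive if $v\ge T$. Otherwise it equals $(z-T)(T-mz)\le\delta^2T^2/(4m)$.

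Suppose $z>1$. Then
$$\ell\le\varphi(z):=z\big[\delta T-\tfrac13m-(\delta-\tfrac13)mz\big].$$
If $\delta\le1/3$, then $mz\le1$ bounds the bracket by $\delta(T-2/3)\le0$. If $\delta>1/3$, the bracket decreases in $z$ and equals $\delta(T-m)$ at $z=1$, so we are done when $T\le m$. Otherwise $m\ge1/2$, and $\varphi'(z)\le(\delta-\frac13)(1-2mz)\le0$ for $z\ge1$. Hence $\ell\le\varphi(1)=\delta(T-m)$. ∎

**Claim 2.** *If $T>2/3$ and $m\ge1/2$, then $\ell\le\delta\nu$.*

*Proof.* Here $\nu\ge1/6$. Since $u<1$, Lemma 4(1) gives
$$\ell\le u(\mu-v)+\tfrac13v(z-1)_+\le(z-\mu)_+(\mu-mz)+\tfrac13mz(z-1)_+ .$$
The second step is an equality if $T\le1$, and uses $v\le1$ otherwise. We may assume $z>\mu$. For fixed $z$, both this bound and $\delta\nu$ are affine in $m$. So it suffices to check the endpoints of the interval $\frac12\le m\le\min\{1,1/z\}$.

At the upper endpoint, the bound is non-positive if $z\le1$. If $z>1$, it is at most $(z-1)(\mu-\frac23)=\delta z(\mu-\frac23)\le\delta\nu$.

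At $m=1/2$ we need
$$(z-\mu)(2\mu-z)+\tfrac13z(z-1)_+\le\nu .$$
For $z\le1$ the left side is at most $\mu^2/4$, which is at most $\nu$ on $[2/3,1]$. For $z\ge1$ the inequality reads
$$-2\mu^2+(3z-\tfrac43)\mu-\tfrac23z^2-\tfrac13z\le-\tfrac{13}{18}.$$
If $z\le4/3$, the left side decreases in $\mu$ on $[2/3,1]$, so it is at most $-\frac{16}9+\frac53z-\frac23z^2\le-\frac{53}{72}$. If $z\in[4/3,5/3]$, its maximum over all real $\mu$ is $\frac{11}{24}z^2-\frac43z+\frac29$. This convex function takes the values $-\frac{160}{216}$ and $-\frac{157}{216}$ at the endpoints. All three numbers are below $-\frac{13}{18}$. ∎

**Claim 3.** *Suppose $\rho<1/2$. Then:*
1. $\ell_k\le\omega^2/13$.
2. *If $T\le2/3$ and $\rho<2/5$, then $\ell_k\le\omega^3/21$.*
3. *If $2/5\le\rho<T\le2/3$, then $\ell_k\le\frac38\delta_kT^2$.*

*Proof.* If $\rho=0$, then $\omega=v=\ell=0$. So let $\rho>0$. By Lemma 1, the ratio $q=\rho/\omega$ lies in $[2/7,1/2]$, and it lies in $[2/7,2/5]$ when $\rho<2/5$.

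Let $t=\max\{T,v\}$ if $T\le2/3$, and let $t=\mu$ otherwise. The function $r\mapsto\omega r(z-r)+(v-r)^2$ has derivative $z(\omega-2\rho)+2r(1-\omega)\ge0$ for $r\geq0$. Hence in both cases $\ell\le\omega t(z-t)_+-y_kv$. By Lemma 4(2), $\ell\le\max\{0,P,Q\}$, where
$$P=\omega t(z-t)-\rho z(z-\rho),\qquad Q=\omega t(z-t)-\rho\kappa z .$$

Using $t(z-t)\le z^2/4$ and maximizing over $z$ gives
$$P\le\frac{\rho^4}{4\rho-\omega}=\omega^3\frac{q^4}{4q-1}.$$
We have $16q^4\le4q-1$ on $[2/7,1/2]$ and $21q^4\le4q-1$ on $[2/7,2/5]$, since by convexity only the endpoints need checking. This bounds $P$ as required in parts 1 and 2.

Next we bound $\rho\kappa$. The quantity $\kappa$ is non-increasing in $\rho$, and lies between $13/10$ and $4/3$ at $\rho=2/7$. On $[2/7,1/2]$ the product $\rho\kappa$ is concave, and it exceeds $5/12$ at $\rho=2/5$ and at $\rho=1/2$. So $\rho\kappa\ge5/12$ on $[2/5,1/2]$, and in general
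$$\rho\kappa\ge\frac{13}{10}\min\Big\{\rho,\frac27\Big\}\ge\frac{13\omega}{5(5+2\omega)}.$$
Substitute this into $Q$. The resulting bound is affine in $z$ and non-positive at $z=0$, so only $z=5/3$ matters. There $t(z-t)\le25/36$, and the bound is at most
$$\frac{\omega(50\omega-31)}{36(5+2\omega)}\le\frac{19\omega^2}{252}\le\frac{\omega^2}{13}.$$
The first inequality follows from $(1-\omega)(217-38\omega)\ge0$. This proves part 1.

In part 2 we have $v\le\frac25\cdot\frac53=\frac23$, so $t\le2/3$ and $t(\frac53-t)\le2/3$. The bound at $z=5/3$ is then at most
$$\frac{\omega(4\omega-3)}{3(5+2\omega)}\le\frac{\omega^3}{21},$$
which follows from $(1-\omega)(21-7\omega-2\omega^2)\ge0$.

In part 3 we have $\omega=1$, and $Q\le z^2/4-5z/12\le0$. Maximizing over $z$ gives $P\le(t+\rho^2)^2/(4\rho)-t^2$. Since $\rho\ge1/3$, this is decreasing in $t$ for $t\ge\rho$. Therefore
$$P\le\frac{\rho(1-\rho)^2}4\le\frac{\delta_k^2T^2}{4\rho}\le\frac38\delta_kT^2.$$
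∎

*Proof of Lemma 5.* We take the four cases in order, and sum the individual bounds using Lemma 1.

Let $T\le2/3$ and $\rho\ge2/5$. We have $T-\frac12\le\frac38T^2$, and $\delta_a/m_a\le3/2$ for every $a\ne j$. So Claim 1 gives $\ell_a\le\frac38\delta_aT^2$ whenever it applies. The only possible exception is $a=k$ with $\rho<\min\{T,1/2\}$, which is covered by Claim 3(3).

Let $T\le2/3$ and $\rho<2/5$. Every $a\ne j,k$ has $\delta_a\le\rho\le\frac25\omega$. The expression $T-1+\delta-\frac5{12}\delta T^2$ increases in both variables on $[0,\frac23]\times[0,\frac25]$ and is negative at the upper corner. Claim 1 therefore gives $\ell_a\le\frac5{12}\delta_a^2T^2$. These losses sum to at most $\frac5{12}\rho^2T^2\le\omega^2T^2/15$. Now add Claim 3(2).

Let $T>2/3$ and $\rho\ge1/2$. Then Claim 2 applies to every $a\ne j$.

Finally, let $T>2/3$ and $\rho<1/2$. By Claim 2, the bidders other than $j$ and $k$ lose at most $\rho\nu\le\omega\nu/2$ in total. Now add Claim 3(1). ∎

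## 5 An Optimal Mechanism for Acyclic Dependencies

The last two examples of Section 3 rely on cycles of influence. Without such cycles, the rule that rewards leaders can be repaired directly.

**Assumption: Acyclicity.** The bidders can be numbered so that each $v_a$ depends only on $s_1,\dots,s_a$.

> **Algorithm 2: First Two Leaders**
>
> Give probability $1/2$ to each of the two lowest-numbered leaders. If there is only one leader, give her probability $1/2$.

**Theorem 2.** *For acyclic SOS valuations, Algorithm 2 is a feasible monotone $2$-approximation. No truthful-in-expectation mechanism has a smaller ratio on this class.*

*Proof.* Feasibility is clear. Suppose that a selected bidder $a$ raises her signal. She remains a leader, since $h_a$ does not change. For $b<a$, the value $v_b$ does not change and $h_b$ does not decrease. So no new leader appears before $a$, and she is still selected.

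A bidder $j$ of highest value is a leader, and if she is selected the welfare is at least $\mathrm{OPT}/2$. Otherwise two other leaders $a$ and $b$ are selected. As observed by Amer and Talgam-Cohen [1], two leaders suffice: by (1),
$$v_a+v_b\ge v_j(s^{-a})+v_j(s^{-b})\ge v_j(s).$$
The lower bound holds because the first example of Section 3 is acyclic. ∎

## 6 Conclusions

The optimal truthful-in-expectation ratio for single-item SOS auctions lies between $2$ and $12/5$, strictly below the universally truthful optimum of $3$. The main remaining question is whether it equals $2$. Our analysis charges each bidder for the whole of her dependence on the other signals, and in most cases ignores the matching gain to the owners of those signals. We therefore do not claim that $12/5$ is the limit of the method.

It would also be interesting to extend the mechanism to matroid constraints or to private valuation functions. The second extension appears to need a different rule, since here a bidder can lower her rivals' scores by overstating her signal.

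## References

1. Amer, A., Talgam-Cohen, I.: Auctions with interdependence and SOS: improved approximation. In: SAGT (2021) 34–48
2. de Clippel, G., Moulin, H., Tideman, N.: Impartial division of a dollar. Journal of Economic Theory **139** (2008) 176–191
3. Eden, A., Feldman, M., Fiat, A., Goldner, K.: Interdependent values without single-crossing. In: EC (2018)
4. Eden, A., Feldman, M., Fiat, A., Goldner, K., Karlin, A.R.: Combinatorial auctions with interdependent valuations: SOS to the rescue. In: EC (2019)
5. Eden, A., Feldman, M., Goldner, K., Mauras, S., Mohan, D.: Constant approximation for private interdependent valuations. In: FOCS (2023)
6. Eden, A., Feldman, M., Mauras, S., Mohan, D.: Private interdependent valuations: new bounds for single-item auctions and matroids. arXiv:2402.12017 (2024)
7. Eden, A., Goldner, K., Zheng, S.: Private interdependent valuations. In: SODA (2022)
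8. Feldman, M.: When your signal matters to a rival: truthful auctions with interdependent values. arXiv:2612.01633 (2026). Also listed as: (Almost) tight welfare guarantees for auctions with interdependent values
9. Loiseau, P., Mauras, S., Xu, M.: Complexity of auctions with interdependence. arXiv:2603.18668 (2026)
10. Lu, P., Sun, E., Zhou, C.: Better approximation for interdependent SOS valuations. arXiv:2210.06507 (2022)
11. Milgrom, P., Weber, R.: A theory of auctions and competitive bidding. Econometrica **50** (1982) 1089–1122
12. Roughgarden, T., Talgam-Cohen, I.: Optimal and robust mechanism design with interdependent values. ACM Transactions on Economics and Computation **4** (2016)

## Appendix A: Verification of Inequalities (8)

Let $F_i$ be the left side of (8) minus $4/3$. All decimal coefficients below are rounded in the direction that weakens the bound.

**The case $i=1$.** The coefficient of $T^2$ is at least $14/15$. With $\sigma=1-\omega$, we have $\frac83-U=(7+11\sigma-6\sigma^2)/15$, and (4) gives $\frac13-\eta\ge(4\sigma+6\sigma^2)/45$. Minimizing over $T$,
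$$\begin{aligned}
F_1&\ge\frac19+\frac{8\sigma+12\sigma^2}{135}-\frac{(7+11\sigma-6\sigma^2)^2}{840}-\frac{(1-\sigma)^3}{21}\\
&\ge0.005+0.018\sigma-0.099\sigma^2+0.204\sigma^3-0.043\sigma^4\\
&\ge0.005+\sigma\,(0.018-0.099\sigma+0.16\sigma^2).
\end{aligned}$$
The last quadratic has negative discriminant, so $F_1>0$.

**The case $i=2$.** We have $\eta\le(1+2\omega)/8$, since this is equivalent to $26\omega^2-31\omega+10\ge0$. Hence
$$\eta^2-\frac\eta6\le\max\Big\{0,\ \frac{12\omega^2+4\omega-1}{192}\Big\}\le\frac{\omega^2}{12}.$$
Write $B=2\sqrt2+1-U=B_0-\Delta$, where $B_0=2\sqrt2-\frac{13}{15}=1.96176\ldots$ and $\Delta=\omega(6\omega-1)/15$. Then $|\Delta|\le\omega/3$ and $0<B<1.965$, so
$$\frac{B^2}{8-4\omega^2/15}\le\frac{B^2}8\Big(1+\frac{\omega^2}{29}\Big)\le\frac{B_0^2}8-\frac{B_0\Delta}4+\frac{\omega^2}{72}+0.017\,\omega^2 .$$
Minimizing over $T$, and using $\omega^3\le\omega^2$,
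$$\begin{aligned}
F_2&\ge2\sqrt2-\frac73-\frac{\omega^2}{12}-\frac{\omega^2}{21}-\frac{B^2}{8-4\omega^2/15}\\
&\ge0.014-0.033\,\omega+0.034\,\omega^2 .
\end{aligned}$$
This quadratic also has negative discriminant, so $F_2>0$. ∎
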